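\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Optimal pairing strategies for $m$-in-a-row in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the game $m$-in-a-row on $\mathbb Z^d$, Maker tries to claim $m$ consecutive points in one of the directions $\{-1,0,1\}^d\setminus\{0\}$, and Breaker tries to stop her.
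For $d=3$ and for all sufficiently large $d$, we prove that Breaker has a pairing strategy if and only if $m\geq 3^d$.
The case $d=2$ is the classical pairing of Hales and Jewett.
Our result confirms, for these games, a 2008 conjecture of Kruczek and Sundberg that $n$ directions can always be blocked by a pairing when $m=2n+1$.
We deduce the large $d$ case from a general spectral criterion, which also proves the conjecture for almost all sets of directions in each fixed dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pairing is the simplest way to defend in a positional game, and its systematic study goes back to Hales and Jewett \cite{HJ}.
Their best known example is a tiling of the plane by dominoes which blocks every horizontal, vertical and diagonal run of nine cells (see \cite{Beck}). No pairing blocks all runs of eight.
In this article, we find the corresponding optimal pairings in higher dimensions.

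A \emph{set of $n$ directions} in $\ZZ^d$ consists of pairwise non-parallel primitive vectors $w_1,\ldots,w_n$.
Given $m\geq2$, the \emph{winning sets} are the sets $\{z,z+w_i,\ldots,z+(m-1)w_i\}$ with $z\in\ZZ^d$ and $1\leq i\leq n$.
Maker and Breaker alternately claim points, and Maker wins if she claims all of some winning set.
A \emph{pairing strategy} is a family of disjoint pairs of points such that every winning set contains a pair. Given one, Breaker answers each move by claiming its partner, and Maker never wins.
The game \emph{$m$-in-a-row} is the case in which the directions are the nonzero elements of $\{-1,0,1\}^d$ up to sign, so that $2n+1=3^d$.

A short count shows that a pairing strategy requires $m\geq 2n+1$.
Our main result is that this bound is attained.

\begin{theorem}\label{thm:main}
Let $d=3$, or let $d$ be sufficiently large.
There is a pairing strategy for $m$-in-a-row on $\ZZ^d$ if and only if $m\geq 3^d$.
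\end{theorem}

For large $d$, this follows from a criterion which applies to general sets of directions.

\begin{theorem}\label{thm:criterion}
Let $c=10^{-8}$ and let $n$ be sufficiently large.
Let $w_1,\ldots,w_n$ be a set of directions in $\ZZ^d$, for any $d$.
Let $G$ be a finite abelian group with $2nG=0$, and let $\varphi\colon\ZZ^d\to G$ be a homomorphism for which each $v_i:=\varphi(w_i)$ has order $2n$.
Suppose that
\begin{enumerate}
\item[(a)] $\log|G|\leq n^c$;
\item[(b)] no element of $G$ occurs more than $\sqrt n$ times in the list $\pm2v_1,\ldots,\pm2v_n$;
\item[(c)] $\frac1n\sum_{i=1}^n\re\chi(2v_i)\leq 1-n^{-c}$ for every character $\chi$ of $G$ with $\chi^2\neq1$.
\end{enumerate}
Then there is a pairing strategy for these directions with $m=2n+1$.
\end{theorem}

In each fixed dimension $d\geq 2$, these hypotheses hold for almost every choice of the directions modulo $2n$ (Corollary~\ref{cor:random}).

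\subsection{History}
In 2008, Kruczek and Sundberg \cite{KS} gave a pairing strategy for any $n$ directions when $m\geq 3n$. They conjectured that the counting bound is the truth.

\begin{conjecture}[Kruczek--Sundberg]\label{conj:KS}
Every set of $n$ directions in $\ZZ^d$ has a pairing strategy with $m=2n+1$.
\end{conjecture}

To our knowledge, the strongest previous general result is due to Mukkamala and P\'alv\"olgyi \cite{MP}.
Using the seating couples theorem of Preissmann and Mischler \cite{PM}, they showed that $m=p+1$ suffices for any prime $p\geq 2n+1$.
This is $2n+o(n)$, but it exceeds $2n+1$ for every $n$, and for $m$-in-a-row with $d\geq2$ it is at least $3^d+3$.
They also noted that the conjecture holds for $n\leq 2$, and they restated it as a partition problem in $(\ZZ/2n\ZZ)^d$. We use a version of this restatement.
When the group $G$ in Theorem~\ref{thm:criterion} can be taken to be $\ZZ/2n\ZZ$, the partition problem is solved by a theorem of Kohen and Sadofschi Costa \cite{KSC}.
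The pairings for $9$-in-a-row in the plane have been classified; see Gy\H{o}rffy, London and Makay \cite{GLM}.

The difficulty at $m=2n+1$ is that the counting bound leaves no room, so that one needs an exact tiling.
We construct it by the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.
The proof uses a bipartite template of Montgomery \cite{Mon} and a matching theorem of Ehard, Glock and Joos \cite{EGJ}.
It also uses the idea of restoring regularity by means of a fractional matching, as in the work of Glock, K\"uhn, Lo and Osthus \cite{GKLO}.
We do not prove Conjecture~\ref{conj:KS} for every set of directions, and Theorem~\ref{thm:main} leaves finitely many dimensions undecided.

\subsection{Organization}
We recall the known necessity direction of Theorem~\ref{thm:main} in Section~\ref{sec:necessity}.
We prove Theorem~\ref{thm:criterion} in Section~\ref{sec:dominoes}, and the sufficiency direction of Theorem~\ref{thm:main} in Section~\ref{sec:sufficiency}.
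In Section~\ref{sec:variants}, we treat random directions and describe the cases which remain open.

\section{Necessity}\label{sec:necessity}

The bound $m\geq 2n+1$ holds for every set of directions and appears, for example, in \cite[Section~3]{MP}.
We include a proof since it is short.

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity direction]
Fix a pairing strategy for a set of $n$ directions.
Two distinct points determine at most one of the directions, so each pair lies in at most $m-1$ winning sets.
The box $\{1,\ldots,B\}^d$ contains $nB^d-O(B^{d-1})$ winning sets and at most $B^d/2$ pairs.
Letting $B\to\infty$ gives $n\leq(m-1)/2$.
For $m$-in-a-row, this says that $m\geq3^d$.
\end{proof}

\begin{remark}
The pairings of \cite{MP} depend on a single linear form modulo a prime.
As observed there, the same construction cannot work modulo $2n$ once $e_1$, $e_2$ and $e_1+e_2$ are all directions, because no linear form is odd on all three.
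This is why Theorem~\ref{thm:criterion} has to allow groups of higher rank.
\end{remark}

\section{Domino matchings}\label{sec:dominoes}

In this section, we prove Theorem~\ref{thm:criterion}.
We begin with some notation.
Let $n\geq2$ and $N:=2n$. Let $G$ be a finite abelian group with $NG=0$, and let $v_1,\ldots,v_n\in G$ have order $N$.
We call the elements of $G$ \emph{points}.

A \emph{line} of index $i$ is a coset of $\langle v_i\rangle$ labelled by $i$; lines with different indices are regarded as different.
A \emph{step} is one of the $N$ symbols $s=(i,\pm)$. In sums, it stands for the element $\pm v_i$, and we write $-s$ for $(i,\mp)$.
Let $\ell(x,s)$ be the line of index $i$ through the point $x$.
A \emph{domino} is a triple
\[\{\ell(x,s),\,x,\,x+s\}.\]
Let $\cH$ be the $3$-uniform hypergraph whose vertex set $V$ consists of all points and all lines, and whose edges are the dominoes.
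We have $|V|=3|G|/2$, and every vertex lies in exactly $N$ dominoes.
A subset of $V$ is \emph{matchable} if it can be partitioned into dominoes.

\begin{lemma}\label{lem:lift}
Let $w_1,\ldots,w_n$ be a set of directions, and let $\varphi\colon\ZZ^d\to G$ be a homomorphism with $\varphi(w_i)=v_i$.
If $V$ is matchable, then there is a pairing strategy with $m=2n+1$.
\end{lemma}
\begin{proof}
Fix a partition of $V$ into dominoes.
For $z\in\ZZ^d$, the domino containing $x=\varphi(z)$ is $\{\ell(x,s),x,x+s\}$ for a unique step $s=(i,\pm)$. Pair $z$ with $z\pm w_i$.
The same domino assigns the step $-s$ to $x+s$, so this is a partition of $\ZZ^d$ into pairs.
The $N$ pairs of consecutive points in a winning set $\{z,z+w_i,\ldots,z+Nw_i\}$ correspond under $\varphi$ to the $N$ dominoes containing one line.
One of these dominoes is in the partition, so the winning set contains a pair.
\end{proof}

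For the rest of this section, we assume (a), (b) and (c), and we assume that $n$ is sufficiently large.
All implied constants are absolute.
Set
\[\gamma:=n^{-c},\qquad D:=6\lceil n^{3c}\rceil,\qquad \eps:=n^{-1/30000},\qquad\rho:=\eps^5,\qquad\lambda:=2n^{-1/1800}.\]
We will use that $\eps D^3=o(1)$ and $\lambda=o(\eps^{12})$.

A \emph{class} is a coset of $2G$. Each class has at least $n$ points.
Since $nv_i\neq0$, we have $v_i\notin 2G$. So each line meets exactly two classes, in $n$ points each, and each class meets exactly $|2G|/n$ lines of each index.
Call $U\subseteq V$ \emph{balanced} if, for every class $a$, the number of points of $U$ in $a$ equals the number of lines in $U$ which meet $a$.
Every domino is balanced, and so is $V$.

A \emph{star} is a list of $N$ vertices which either enumerates the points of a line, or has one of the forms
\[(x+s)_s,\qquad(x+2s)_s,\qquad(\ell(x,s))_s,\]
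where $x$ is a point and $s$ runs over all steps.
There are at most $4|G|$ stars. By (b), no vertex occurs more than $\sqrt n$ times in a star.
For a star $\Sigma$ and a set $F\subseteq V$, write $|F\cap\Sigma|$ for the number of entries of $\Sigma$ which lie in $F$.
We say that $F$ is \emph{$\delta$-sparse} if $|F\cap\Sigma|\leq\delta N$ for every star $\Sigma$.
By averaging over the stars $(x+2s)_s$, such a set contains at most a $\delta$-fraction of each class.

The proof that $V$ is matchable rests on one move: sliding a domino along its line, from the points $x,x+s$ to the points $x+s,x+2s$.
This uncovers $x$ and covers $x+2s$, and it changes nothing else.
By (c), short sequences of such moves connect any two points in the same class.
We use slides twice.
First, we use them to build an absorber, which can adapt to any choice of a prescribed number of points from a reserved set in each class.
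Second, we use fractional slides to remove the irregularities in $\cH$ caused by deleting the absorber.
We can then match almost all the remaining vertices, cover the rest using the reserved set, and finish with the absorber.

Several of these stages use the following selection lemma.
A \emph{trial} is a finite probability space in which some outcomes are declared \emph{valid}, and in which each outcome determines a set $S\subseteq V$ with $|S|\leq n^{1/10}$.

\begin{lemma}\label{lem:greedy}
Let $\delta\geq n^{-1/10}$ and let $F_0\subseteq V$ be $(\delta/2)$-sparse.
Consider finitely many trials, with random sets $S_\tau$, such that
\begin{enumerate}
\item[(i)] for every $\tau$ and every $\delta$-sparse set $F$, with probability at least $1/2$ the outcome of trial $\tau$ is valid and $S_\tau\cap F=\emptyset$;
\item[(ii)] $\sum_\tau\PP(y\in S_\tau)\leq\delta/8$ for every $y\in V$.
\end{enumerate}
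Then one can choose a valid outcome of each trial so that $F_0$ and the sets $S_\tau$ are pairwise disjoint and their union is $\delta$-sparse.
\end{lemma}
\begin{proof}
Process the trials in order, and let $F$ be the union of $F_0$ and the sets chosen so far.
If $F$ is not $\delta$-sparse, stop.
Otherwise, sample the next trial conditioned on the event in (i).
This conditioning at most doubles any probability.

Fix a star $\Sigma$. Let $X_\tau:=n^{-3/5}|S_\tau\cap\Sigma|\in[0,1]$, with $X_\tau:=0$ if the process has already stopped.
Put $K:=\delta Nn^{-3/5}\geq n^{3/10}$.
By (ii), the expectations of the $X_\tau$ given the past are bounded by constants whose sum is at most $K/4$.
Since $e^t\leq1+(e-1)t$ on $[0,1]$, we obtain
\[\PP\Big(\sum_\tau X_\tau>K/2\Big)\leq e^{-K/2}\,\EE\exp\Big(\sum_\tau X_\tau\Big)\leq e^{-K/2+(e-1)K/4}\leq e^{-K/15}.\]
By (a) and a union bound, with positive probability the chosen sets occupy at most $\delta N/2$ entries of every star.
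In that case, the process never stops and the final union is $\delta$-sparse.
\end{proof}

A \emph{track} between distinct points $x$ and $x'$ is a sequence $x=x_0,x_1,\ldots,x_t=x'$ together with steps $s_1,\ldots,s_t$, such that $x_j=x_{j-1}+2s_j$ and such that the points $x_j$, the \emph{midpoints} $x_{j-1}+s_j$ and the lines $\ell(x_{j-1},s_j)$ are all distinct.
Its \emph{interior} $I$ is the set of all these vertices other than $x$ and $x'$.
By matching every midpoint with the preceding point, or every midpoint with the following point, we see that
\begin{equation}\label{eq:track}
I\cup\{x\}\text{ and }I\cup\{x'\}\text{ are both matchable.}
\end{equation}

\begin{lemma}\label{lem:tracks}
Let $n^{-1/10}\leq\eta\leq10^{-5}D^{-2}$ and let $F_0\subseteq V$ be $\eta$-sparse.
Consider a family of pairs $(x_\tau,x'_\tau)$, each consisting of two distinct points of $F_0$ in the same class, with no point in more than $40$ pairs.
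Then the pairs can be joined by tracks so that $F_0$ and the interiors of the tracks are pairwise disjoint and their union is $2000\eta D$-sparse.
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_D$ be independent, each equal to $0$ with probability $1/2$ and otherwise a uniformly random step.
By (c), the Fourier coefficients of the law of $2s_j$ at the nontrivial characters of $2G$ lie in $[0,1-\gamma/2]$.
For $t\geq D/3$, we have $|G|(1-\gamma/2)^t\leq\exp(n^c-n^{2c})\leq1/2$.
So Fourier inversion gives
\begin{equation}\label{eq:mix}
\frac1{2|2G|}\leq\PP(2s_1+\cdots+2s_t=g)\leq\frac3{2|2G|}\qquad(g\in2G,\ D/3\leq t\leq D).
\end{equation}
The trial for a pair $(x,x')$ is the sequence $s_1,\ldots,s_D$ conditioned on $2s_1+\cdots+2s_D=x'-x$.
By \eqref{eq:mix}, this conditioning at most triples the probability of any event determined by at most $2D/3$ of the $s_j$.

Write $y_j:=x+2s_1+\cdots+2s_j$.
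For each $j$ with $s_j\neq0$, put three vertices in $S$: the line $\ell(y_{j-1},s_j)$, the midpoint $y_{j-1}+s_j$, and either $y_j$ (if $j\leq D/2$) or $y_{j-1}$ (if $j>D/2$).
Then $S$ contains every $y_j$ which is different from $x$ and $x'$.
Call the outcome valid if the lines in this list are distinct and the midpoints are distinct.
No midpoint lies in the class of $x$.
So, after deleting zero steps and erasing loops, a valid outcome gives a track between $x$ and $x'$ with interior contained in $S$.
It remains to check the hypotheses of Lemma~\ref{lem:greedy} with $\delta:=2000\eta D$.

We first check (i).
Fix $j<k$. The probability that $s_j$ and $s_k$ are nonzero and have the same index is at most $3/n$.
If they are nonzero and have the same midpoint, then both of the equations
\[s_j+s_k+2\sum_{j<t<k}s_t=0,\qquad s_j+s_k+2\sum_{t<j}s_t+2\sum_{t>k}s_t=x'-x\]
hold.
One of them involves at most $D/2+1\leq 2D/3$ variables, and it determines the value of $s_k$ in $G$ from the others.
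By (b), this event has probability at most $3/\sqrt n$.
Thus the outcome is invalid with probability $O(D^2/\sqrt n)=o(1)$.

Now let $F$ be $\delta$-sparse and let $j\leq D/2$.
Before conditioning, and given $y_{j-1}$, the probability that $s_j$ contributes a vertex of $F$ to $S$ is at most $3\delta$.
So in the trial this probability is at most $9\delta$.
The same holds for $j>D/2$, by reading the walk backwards from $x'$.
Hence $\PP(S\cap F\neq\emptyset)\leq9\delta D\leq1/4$, which proves (i).

To check (ii), run an unconditioned walk from each $x_\tau$, and let $\mu_j(y)$ be the expected number of walks at $y$ at time $j$.
Let $Tf(y):=\frac1N\sum_sf(y+2s)$, so that $\mu_j=((1+T)/2)^j\mu_0$.
The function $\mu_0$ is at most $40$ and is supported on $F_0$, so $T^t\mu_0\leq40\eta$ for every $t\geq1$.
Therefore $\mu_j\leq\mu_0+40\eta$, and $\mu_j$ has average at most $80\eta$ on every star of points.
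It follows that, at any one time, the expected number of walks taking a nonzero step with a given endpoint is at most $40\eta$. The same bound holds for a given midpoint, and the bound $80\eta$ holds for a given line.
Apply this also to the backward walks from the points $x'_\tau$.
Summing over time and allowing for the conditioning, we get $\sum_\tau\PP(y\in S_\tau)\leq3\cdot80\eta D\leq\delta/8$ for every $y\in V$.
\end{proof}

We next reserve some lines and points.
Let $r:=\lceil\rho n\rceil$, and let $R$ be the set of all lines of index at most $r$.
Then $R$ is $2\rho$-sparse, and each class meets exactly
\[k:=r|2G|/n\]
lines of $R$.

\begin{lemma}\label{lem:reserve}
There is a $2\eps$-sparse set $Z$ of points such that
\begin{enumerate}
\item[(Z1)] $\eps|2G|/2\leq|Z\cap a|\leq2\eps|2G|$ for every class $a$;
\item[(Z2)] every line lies in at least $\eps^2n/2$ dominoes with both points in $Z$;
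\item[(Z3)] for every point $x$, at least $\eps\rho n$ steps $s$ satisfy $\ell(x,s)\in R$ and $x+s\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each point in $Z$ independently with probability $\eps$.
For (Z2), consider only $n$ dominoes on the line with pairwise disjoint sets of points.
Each quantity to be controlled is then a sum of independent random variables in $[0,\sqrt n]$, with mean at least $\eps^6n$, and it suffices that it lie within a factor of $2$ of its mean.
By Chernoff's inequality, this fails with probability at most $2\exp(-\eps^6\sqrt n/8)$.
There are $O(|G|)$ such quantities, so the lemma follows from (a).
\end{proof}

Fix such a set $Z$.
The structure of our absorber is given by the following graph.

\begin{lemma}[{Montgomery \cite[Lemma~2.8]{Mon}}]\label{lem:template}
For every sufficiently large $h$, there is a bipartite graph of maximum degree at most $40$, with parts $W$ and $Y\sqcup Y'$, where $|W|=3h$ and $|Y|=|Y'|=2h$, with the following property.
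For every $Y''\subseteq Y'$ with $|Y''|=h$, the graph has a perfect matching between $W$ and $Y\cup Y''$.
\end{lemma}

\begin{lemma}\label{lem:absorber}
There is a set $A\subseteq V\setminus(Z\cup R)$ such that $A\cup Z\cup R$ is $O(\eps D)$-sparse, and such that $A\cup(Z\setminus Z')$ is matchable whenever $Z'\subseteq Z$ has exactly $k$ points in every class.
\end{lemma}
\begin{proof}
For each class $a$, let $h:=|Z\cap a|-k$.
By (Z1) and the bound $k\leq2\rho|2G|$, we have $k\leq\eps|2G|/4\leq h\leq2\eps|2G|$.
Take a copy of the graph in Lemma~\ref{lem:template}, with parts $W_a$ and $Y_a\sqcup Y'_a$.
Identify $h+k$ of the vertices of $Y'_a$ with the points of $Z\cap a$, and delete the rest of $Y_a'$.

We place the other vertices using Lemma~\ref{lem:greedy}.
For each vertex of $Y_a$, the trial chooses a uniformly random point of $a$, and is always valid.
For each $w\in W_a$, the trial chooses a uniformly random index $i$, and then a uniformly random line $\ell_w$ of index $i$ meeting $a$.
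For each edge $e$ at $w$, it independently chooses a uniformly random point $p_e\in\ell_w\cap a$ and sets $q_e:=p_e+v_i$.
Its set consists of $\ell_w$ and these points, and it is valid if the $p_e$ are distinct.

Take $\delta:=4000\eps$ and $F_0:=Z\cup R$.
Given $i$, each chosen point is uniform in a class, and $\ell_w$ is distributed as $\ell(x,s)$ for a random $x\in a$ and a random step $s$.
So a trial is invalid or meets a given $\delta$-sparse set with probability at most $40^2/n+81\delta\leq1/2$.
Summed over all trials, the probability of choosing a given point is at most $4\eps$ for the vertices of the $Y_a$, at most $240\eps$ for the $p_e$, and at most $240\eps$ for the $q_e$.
(For the last bound, each value of $i$ allows only one class $a$.)
The corresponding sum for a given line is at most $12\eps$.
Thus Lemma~\ref{lem:greedy} makes all these choices disjointly, with a $4000\eps$-sparse union that includes $Z\cup R$.

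Each edge $e$ at a vertex $w\in W_a$ now has a point $x_e\in a$ as its other end.
Apply Lemma~\ref{lem:tracks} with $\eta=4000\eps$ to the following pairs:
the pairs $(p_e,x_e)$ for all edges $e$, and the pairs $(q_{e_j},q_{e_{j+1}})$ for $1\leq j<t$, whenever $e_1,\ldots,e_t$ are the edges at a vertex $w$ in some fixed order.
Let $B_w$ consist of $\ell_w$, the points $p_e$ and $q_e$ for the edges $e$ at $w$, and the interiors of the tracks ending at these points.
Let $A$ be the union of all the sets $B_w$ and $Y_a$.
Then $A\cup Z\cup R$ is $O(\eps D)$-sparse.

We claim that $B_w\cup\{x_e\}$ is matchable for every edge $e$ at $w$.
Use the domino $\{\ell_w,p_e,q_e\}$, and apply \eqref{eq:track} to each track, as follows.
The track between $p_e$ and $x_e$ covers $x_e$.
For each other edge $f$ at $w$, the track between $p_f$ and $x_f$ covers $p_f$.
Each track in the chain $q_{e_1},\ldots,q_{e_t}$ covers its end farther along the chain from $q_e$.
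This proves the claim.

Finally, let $Z'$ be as in the statement.
For each class $a$, Lemma~\ref{lem:template} gives a perfect matching between $W_a$ and $Y_a\cup((Z\cap a)\setminus Z')$.
Applying the claim to the edges of these matchings partitions $A\cup(Z\setminus Z')$ into dominoes.
\end{proof}

Deleting $A$ changes the degrees in $\cH$ by more than the absorber can correct.
The next lemma repairs this exactly.

\begin{lemma}\label{lem:fractional}
Let $U\subseteq V$ be balanced, and suppose that $V\setminus U$ is $\delta$-sparse with $\delta\leq n^{-4c}$.
Then the dominoes contained in $U$ can be given weights in $[0,1/n]$ so that the total weight at every vertex of $U$ is $1$.
\end{lemma}
\begin{proof}
Every vertex of $U$ lies in between $(1-2\delta)N$ and $N$ dominoes contained in $U$.
To begin with, let each line in $U$ divide weight $1$ equally among these dominoes.
Write $1-b(x)$ for the resulting total weight at a point $x\in U$.
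Then $|b(x)|\leq3\delta$. Since $U$ is balanced, $b$ sums to zero over $U\cap a$ for each class $a$.

Call $(x,s)$ \emph{open} if $x$, $x+s$, $x+2s$ and $\ell(x,s)$ all lie in $U$.
This holds if and only if $(x+2s,-s)$ is open.
For each point $x\in U$, it fails for at most $3\delta N$ steps $s$.
Fix a class $a$. On real functions on $U\cap a$, define the symmetric operator
\[Lf(x):=\frac1N\sum_{s:\,(x,s)\text{ open}}\big(f(x)-f(x+2s)\big).\]
Suppose that $f$ has sum zero, and extend it by zero to $a$.
By (c) and Parseval's identity,
\[\frac1{2N}\sum_{x\in a}\sum_s\big(f(x)-f(x+2s)\big)^2\geq\gamma\|f\|_2^2.\]
The open pairs contribute $\langle f,Lf\rangle$ to the left side.
The other pairs contribute at most
\[\frac2N\sum_{(x,s)\text{ not open}}f(x)^2\leq6\delta\|f\|_2^2.\]
So $\langle f,Lf\rangle\geq\frac\gamma2\|f\|_2^2$.

The matrix $P:=1-L/2$ is stochastic and positive semidefinite, and we have just shown that it has norm at most $1-\gamma/4$ on functions of sum zero.
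Therefore
\[\|P^tb\|_\infty\leq3\delta\min\big\{1,\,|G|^{1/2}(1-\gamma/4)^t\big\}.\]
It follows that $f:=\frac12\sum_{t\geq0}P^tb$ satisfies $Lf=b$ and $\|f\|_\infty=O(\delta\gamma^{-1}\log|G|)=o(1)$.

Define $f$ in this way on every class.
For each open pair $(x,s)$, taken once together with its reverse $(x+2s,-s)$, add $(f(x)-f(x+2s))/N$ to the weight of $\{\ell(x,s),x,x+s\}$ and subtract the same amount from the weight of $\{\ell(x,s),x+s,x+2s\}$.
Such a transfer does not change the total at the line or at the midpoint.
Together, the transfers add $Lf(x)=b(x)$ to the total at each point $x$. So all totals are now $1$.
Each domino takes part in at most two transfers, so each weight is $(1+o(1))/N$, which lies in $[0,1/n]$.
\end{proof}

We turn these weights into a matching using the following special case of \cite[Theorem~1.2]{EGJ}.

\begin{theorem}[Ehard--Glock--Joos]\label{thm:EGJ}
Let $\beta=1/1800$ and let $\Delta$ be sufficiently large.
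Consider a $3$-uniform hypergraph with edge set $E$, maximum degree at most $\Delta$, maximum codegree at most $\Delta^{3/4}$, and $|E|\leq\exp(\Delta^{\beta^2})$.
Consider at most $\exp(\Delta^{\beta^2})$ functions $\omega\colon E\to[0,\infty)$, each satisfying $\omega(E)\geq\Delta^{5/4}\max_{e}\omega(e)$, where $\omega(E')$ denotes $\sum_{e\in E'}\omega(e)$.
Then there is a matching $M$ such that $\omega(M)\geq(1-\Delta^{-\beta})\omega(E)/\Delta$ for each of these functions.
\end{theorem}

\begin{lemma}\label{lem:nibble}
Let $U$ be as in Lemma~\ref{lem:fractional}.
There is a $\lambda$-sparse set $U'\subseteq U$ such that $U\setminus U'$ is matchable.
\end{lemma}
\begin{proof}
Keep each domino contained in $U$ independently, with probability $n$ times its weight.
By Chernoff's inequality and (a), there is an outcome $E$ in which every vertex of $U$ has degree within $n^{2/3}$ of $n$.
Put $\Delta:=\lceil n+n^{2/3}\rceil$. By (b), all codegrees are at most $\sqrt n$.

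For each star $\Sigma$, let $\omega_\Sigma(e):=|e\cap\Sigma|\leq3\sqrt n$.
Then $\omega_\Sigma(E)\geq(n-n^{2/3})|U\cap\Sigma|\geq n^2$.
Since $c<\beta^2$, Theorem~\ref{thm:EGJ} applies.
The resulting matching $M$ covers $\omega_\Sigma(M)\geq(1-\lambda)|U\cap\Sigma|$ entries of each star $\Sigma$.
Let $U'$ be the set of vertices of $U$ which it does not cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:lift}, it suffices to show that $V$ is matchable.
Let $A$ be as in Lemma~\ref{lem:absorber}, and put $U:=V\setminus(A\cup Z\cup R)$.
Choose any $Z_0\subseteq Z$ with $k$ points in each class.
The set $A\cup(Z\setminus Z_0)$ is matchable and hence balanced, and $Z_0\cup R$ is balanced by the definition of $k$.
So $U$ is balanced.
Since $\eps D=o(n^{-4c})$, Lemma~\ref{lem:nibble} matches all of $U$ except for a $\lambda$-sparse set $U'$.

We first cover the points of $U'$.
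For each such point $x$, the trial chooses uniformly one of the steps $s$ in (Z3), and its set is $\{\ell(x,s),x+s\}$. All outcomes are valid.
Take $\delta_1:=\eps\rho/8$.
A $\delta_1$-sparse set rules out at most $2\delta_1N=\eps\rho n/2$ of the steps.
The probabilities of choosing a given vertex sum to at most $2\lambda N/(\eps\rho n)$, which is less than $\delta_1/8$ because $\lambda=o(\eps^{12})$.
So Lemma~\ref{lem:greedy}, with $F_0=\emptyset$, gives disjoint dominoes which cover exactly the points of $U'$ and a $\delta_1$-sparse set $F_1\subseteq Z\cup R$.

We next cover the lines in $(U'\cup R)\setminus F_1$, which form a $3\rho$-sparse set.
For each such line, the trial chooses uniformly one of the dominoes in (Z2), and its set consists of the two points of that domino. Again, all outcomes are valid.
Take $\delta_2:=\eps^2/16$.
A $\delta_2$-sparse set rules out at most $2\delta_2N=\eps^2n/4$ of the dominoes.
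The probabilities of choosing a given point sum to at most $3\rho N\cdot2/(\eps^2n)=12\eps^3\leq\delta_2/8$.
So Lemma~\ref{lem:greedy}, with $F_0=F_1$, covers these lines by disjoint dominoes with points in $Z\setminus F_1$.

We have now matched exactly $U\cup R\cup Z'$ for some $Z'\subseteq Z$.
This set and $U$ are both balanced, so $R\cup Z'$ is balanced.
Hence $Z'$ has exactly $k$ points in each class.
By Lemma~\ref{lem:absorber}, the remaining set $A\cup(Z\setminus Z')$ is matchable.
\end{proof}

\section{Sufficiency}\label{sec:sufficiency}

We now return to $m$-in-a-row, so that $N=2n=3^d-1$.
A pairing strategy for one value of $m$ works for all larger values, so it suffices to treat $m=3^d$.
The reduction map $\ZZ^d\to(\ZZ/N\ZZ)^d$ does not satisfy (c), since the character $z\mapsto e^{2\pi iz_1/N}$ is very close to $1$ on every direction.
We remove such characters by passing to a random quotient.
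This needs a bound on $\Omega(N)$, the number of prime factors of $N$ counted with multiplicity.

\begin{lemma}\label{lem:omega}
Let $2^\kappa$ be the largest power of $2$ dividing $N=3^d-1$.
Then $2\leq2^\kappa\leq4d$, and $\Omega(N)=o(d)$ as $d\to\infty$.
\end{lemma}
\begin{proof}
By the lifting-the-exponent lemma, $\kappa=1$ for odd $d$ and $\kappa=\nu_2(d)+2$ for even $d$.
The same lemma gives $\nu_p(N)\leq\nu_p(3^{p-1}-1)+\nu_p(d)$ for every prime $p\geq5$.
So, for any fixed $B\geq 2$, the primes up to $B$ contribute $O_B(\log d)$ to $\Omega(N)$.
The larger primes contribute at most $d\log3/\log B$.
As $B$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency direction for large $d$]
For each odd prime $p\mid N$, let $r_p$ be the least integer with $p^{r_p}\geq N^3$, and define
\[G':=\bigoplus_{p\mid N,\ p\text{ odd}}\big(\ZZ/p^{\nu_p(N)}\ZZ\big)^{r_p}.\]
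By Lemma~\ref{lem:omega}, the number $N$ has an odd prime factor, and
\begin{equation}\label{eq:size}
N^3\leq|G'|\leq N^{3\Omega(N)+1}=\exp(o(d^2)).
\end{equation}
Let $\varphi'\colon\ZZ^d\to G'$ send the standard basis vectors $e_1,\ldots,e_d$ to independent uniformly random elements.
Let $\varphi(z):=(z\bmod2^\kappa,\varphi'(z))$, and let $G\subseteq(\ZZ/2^\kappa\ZZ)^d\times G'$ be the image of $\varphi$.
Then $NG=0$ and $\log|G|=O(d^2)$, so (a) holds.
We show that each remaining hypothesis of Theorem~\ref{thm:criterion} holds with probability $1-o(1)$.

Every nonzero $w\in\{-1,0,1\}^d$ has order $2^\kappa$ modulo $2^\kappa$, and $\varphi'(w)$ is uniform in $G'$.
The $p$-component of $\varphi'(w)$ has order less than $p^{\nu_p(N)}$ with probability $p^{-r_p}\leq N^{-3}$.
So, with probability at least $1-1/N$, all the $\varphi(w)$ have order $N$.
If $w,w'\in\{-1,0,1\}^d$ are distinct, then $2(w-w')$ has a coordinate in $\{\pm2,\pm4\}$, and so $\varphi'(2w-2w')$ is also uniform.
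By \eqref{eq:size}, the $N$ elements $\pm2v_i$ are distinct with probability at least $1-1/N$. This gives (b).

For (c), put $\eta:=n^{-c/2}=\exp(-\Theta(d))$, and write $\|t\|$ for the distance from $t$ to the nearest integer.
Call a character $\psi$ of $G'$ \emph{bad} if its order $M$ exceeds $1/(2d\eta)$ and, for every $j$, we have $\psi(\varphi'(e_j))=e^{2\pi it_j}$ with $\|t_j\|<2d\eta$.
The values $\psi(\varphi'(e_j))$ are independent uniform $M$th roots of unity.
So a character of such an order is bad with probability at most $(1/M+4d\eta)^d\leq(6d\eta)^d=\exp(-\Theta(d^2))$.
By \eqref{eq:size}, with probability $1-o(1)$ there is no bad character. Assume this.

Let $\chi$ be a character of $G$ with $\chi^2\neq1$, and write $\chi(2\varphi(e_j))=e^{2\pi i\theta_j}$.
Some $\theta_j$ is not an integer.
We claim that $\|\theta_j\|\geq\eta$ for some $j$.
Extend $\chi$ to $(\ZZ/2^\kappa\ZZ)^d\times G'$. Then $\psi:=\chi^{2^\kappa}$ is a character of $G'$, and
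\[\psi(\varphi'(e_j))=e^{2\pi i\cdot2^{\kappa-1}\theta_j}.\]
If the claim were false, then all the numbers $\|2^{\kappa-1}\theta_j\|=2^{\kappa-1}\|\theta_j\|$ would be less than $2d\eta$, and one would be nonzero.
This would force the order of $\psi$ to exceed $1/(2d\eta)$, so $\psi$ would be bad. The claim follows.

If $\|\theta\|\geq\eta$, then $|1+2\cos2\pi\theta|\leq3-16\eta^2$. Therefore
\[\frac1n\sum_{i=1}^n\re\chi(2v_i)=\frac1{3^d-1}\bigg(\prod_{j=1}^d(1+2\cos2\pi\theta_j)-1\bigg)\leq1-5\eta^2\leq1-n^{-c}.\]
This proves (c), and Theorem~\ref{thm:criterion} gives the required pairing strategy.
\end{proof}

In dimension three, we can write a pairing down.

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency direction for $d=3$]
Here $n=13$.
Let $G:=(\ZZ/2\ZZ)^3\times\ZZ/13\ZZ$ and $\varphi(z):=(\bar z,\alpha(z))$, where $\bar z$ is the reduction of $z$ modulo $2$ and $\alpha(z):=z_1+2z_2+4z_3$.
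For each direction $w$ and each $a\in(\ZZ/2\ZZ)^3$ of even weight, define $\pi_a(w)\in\ZZ/13\ZZ$ by the following table.
\[
\begin{array}{c|c|rrrr}
w&\alpha(w)&\pi_{000}&\pi_{110}&\pi_{101}&\pi_{011}\\\hline
(1,0,0)&1&6&6&6&6\\
(0,1,0)&2&-1&-1&-1&-1\\
(0,0,1)&4&2&2&2&2\\
(1,1,0)&3&-2&1&-2&1\\
(-1,1,0)&1&1&0&1&0\\
(1,0,1)&5&4&4&-4&-4\\
(-1,0,1)&3&5&5&-5&-5\\
(0,1,1)&6&3&3&-3&-3\\
(0,-1,1)&2&0&-2&0&-2\\
(1,1,1)&7&-3&-3&3&3\\
(-1,1,1)&5&-4&-4&4&4\\
(1,-1,1)&3&-5&-5&5&5\\
(-1,-1,1)&1&-6&-6&-6&-6
\end{array}
\]
For $a$ of odd weight, put $\pi_a:=-\pi_{a+111}$.
By inspection, each $\pi_a$ is a bijection from the directions to $\ZZ/13\ZZ$, and
\[\pi_{a+\bar w}(w)-\pi_a(w)\equiv\pm\alpha(w)\pmod{13}\]
for all $a$ and $w$.
Each $\varphi(w)$ has order $26$, and its lines are the sets $\{a,a+\bar w\}\times\ZZ/13\ZZ$.
By the congruence, such a line forms a domino with the points $(a,\pi_a(w))$ and $(a+\bar w,\pi_{a+\bar w}(w))$.
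Since each $\pi_a$ is a bijection, these dominoes partition $V$.
The result follows from Lemma~\ref{lem:lift}.
\end{proof}

\section{Extensions and variants}\label{sec:variants}

The reduction of a primitive vector modulo $2n$ is an element of order $2n$ in $(\ZZ/2n\ZZ)^d$.
Theorem~\ref{thm:criterion} proves Conjecture~\ref{conj:KS} for almost all choices of these reductions.

\begin{corollary}\label{cor:random}
Fix $d\geq2$, and choose $v_1,\ldots,v_n$ independently and uniformly from the elements of order $2n$ in $(\ZZ/2n\ZZ)^d$.
With probability tending to $1$ as $n\to\infty$, every set of directions with these reductions has a pairing strategy with $m=2n+1$.
\end{corollary}
\begin{proof}
Take $G=(\ZZ/2n\ZZ)^d$, which satisfies (a).
The proportion of its elements with order $2n$ is $\prod_{p\mid2n}(1-p^{-d})\geq1/2$.
So $\PP(2v_i=g)\leq2n^{-d}\leq 2n^{-2}$ for every $g\in G$.
The probability that three of the $2v_i$ agree up to sign is thus at most $16/n$, and otherwise (b) holds.

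Now let $\chi^2\neq1$.
By the Chinese remainder theorem, $\EE\chi^2(v_i)$ is a product over the primes $p\mid2n$.
The factor at $p$ is $1$ if $\chi^2$ is trivial on the $p$-part $G_p$ of $G$.
Otherwise, it is the average of a nontrivial character over $G_p\setminus pG_p$, which is $0$ or $-1/(p^d-1)$.
Hence $|\EE\chi(2v_i)|\leq1/3$.
By Hoeffding's inequality, the average in (c) exceeds $1/2$ with probability at most $e^{-n/72}$.
A union bound over the $(2n)^d$ characters completes the proof.
\end{proof}

We expect Theorem~\ref{thm:main} to hold in every dimension.
The bound on $d$ that our argument requires is very large, and we have not computed it.
The first case not covered is $81$-in-a-row on $\ZZ^4$.
An explicit construction for all $d$ would be of interest.

Our method also does not reach two kinds of direction sets in Conjecture~\ref{conj:KS}.
If very many directions are congruent modulo $2n$, then the codegrees of $\cH$ are too large for Theorem~\ref{thm:EGJ}.
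If the spectral gap in (c) is very small, then the tracks become too long for Lemma~\ref{lem:tracks}.
This happens for the $n$ shortest directions in $\ZZ^2$, where the gap on $(\ZZ/2n\ZZ)^2$ is $O(1/n)$.
When $G=\ZZ/2n\ZZ$, the theorem of \cite{KSC} shows that $V$ is matchable without (b) or (c), which suggests that neither hypothesis is needed.

\end{document}
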